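\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\LO}{LO}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Computable Left-orders and Finitely Generated Positive Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A left-orderable computable group need not be isomorphic to a computably left-ordered group. We give an algebraic description of the groups which are. In particular, a left-order on a finitely generated group is computable if and only if it extends to a finitely presented overgroup whose positive cone is a finitely generated semigroup. We also show that every countable left-ordered group embeds in a group with a finitely generated positive cone, and that every $\Pi^0_1$ class is computably homeomorphic to a clopen subset of the space of left-orders of a finitely presented group with solvable word problem.
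\end{abstract}

\maketitle

\section{Introduction}

A left-order on a group $G$ is a linear order which is invariant under left multiplication. It is determined by its positive cone $G^+=\{g:g>1\}$, which is a semigroup. The positive cones of $G$ form a closed subset $\LO(G)$ of $2^G$. When $G$ is a computable group, $\LO(G)$ is a $\Pi^0_1$ class.

Downey and Kurtz \cite{DK} found a computable orderable group with no computable order, and asked whether one can always repair this by changing the presentation. Harrison-Trainor \cite{HT} showed that for left-orders one cannot. Darbinyan \cite{Dar} then gave a two-generated bi-orderable counterexample and, using an embedding theorem of Bludov and Glass \cite{BG}, a finitely presented left-orderable one. So having a computable left-order is a real restriction on the isomorphism type of a group. Recursive presentability and solvability of the word problem are restrictions of the same kind, and the theorems of Higman \cite{Hig} and of Boone and Higman \cite{BH} express them in purely algebraic terms. This suggests the following.

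\begin{question}
Is there an algebraic characterization of the computable left-orders?
\end{question}

\noindent Darbinyan and Steenbock \cite{DS} embedded every computably left-ordered group in a finitely generated simple computably left-ordered group, but there the computability of the larger order is part of the condition. Our answer makes no reference to algorithms.

\begin{theorem}\label{thm:main}
A left-order on a finitely generated group $G$ is computable if and only if $G$ is an ordered subgroup of a finitely presented left-ordered group whose positive cone is finitely generated as a semigroup. Moreover, every computable group with a computable left-order embeds in such a group by a computable order-preserving map.
\end{theorem}

Thus a countable group has a presentation with a computable left-order exactly when it is isomorphic to a computably enumerable subgroup of a finitely presented group with a finitely generated positive cone.

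A finitely generated cone is an isolated point of $\LO(G)$, and such cones have been hard to find. The known examples include the braid groups \cite{DD}, central extensions of Hecke groups \cite{Nav}, certain amalgams over cyclic subgroups \cite{Ito}, and $F_2\times\Z$ \cite{Su} (see also \cite{MMRT}). It turns out that their ordered subgroups are unrestricted.

\begin{theorem}\label{thm:countable}
Every countable left-ordered group $G$ is an ordered subgroup of a group $L$ with a finitely generated positive cone. If $G$ and its order are computable, then $L$ can be taken to have solvable word problem, and the embedding to be computable.
\end{theorem}

Metakides and Nerode \cite{MN} showed that the spaces of orders of computable fields represent all $\Pi^0_1$ classes. The analogous problem for groups goes back to \cite{DK}, and Solomon \cite{Sol} showed that abelian and nilpotent groups do not suffice. In fact the whole space $\LO(G)$ cannot be arbitrary, since it is finite or uncountable \cite{Lin}. We show that such obstructions disappear once the signs of finitely many elements are fixed.

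\begin{theorem}\label{thm:classes}
Every $\Pi^0_1$ class in $2^\omega$ is computably homeomorphic to a basic clopen subset of $\LO(\Gamma)$, for some finitely presented group $\Gamma$ with solvable word problem. Every closed subset of $2^\omega$ is homeomorphic to a basic clopen subset of $\LO(\Gamma)$ for some finitely generated group $\Gamma$.
\end{theorem}

In particular, spaces of left-orders of finitely generated groups have arbitrarily large countable Cantor--Bendixson rank. We do not determine which classes occur as the whole space $\LO(\Gamma)$.

Our strategy is first to build groups whose cones are generated by finitely many orbits of a group of automorphisms, and then to trade the orbits for elements in a semidirect product. To get a finite presentation, we build a self-similar group containing a machine which enforces the relations of a smaller copy of the same group. The circularity is resolved by the recursion theorem together with a length estimate. That device is used, for monoids, in OpenAI's proof of the Boone--Higman conjecture \cite{OAI}, although we use none of the results of that paper. The way in which relations pass from the machine to the group is a form of Higman's rope trick \cite{Hig}, combined with Mather's infinite shift \cite{Mat}.

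\section{Notation}

A \emph{cone} of $G$ is the positive cone of a left-order, and a set \emph{generates} a cone if it does so as a semigroup. For finite $\Phi\subseteq G$, the basic clopen set $U(\Phi)$ consists of the cones containing $\Phi$. An element is \emph{cofinal} if it is positive and its powers are unbounded above. If $u$ is the least positive element, then $\langle u\rangle$ is convex and conjugation by $u$ preserves the order. In that case every positive element can be written both as $ug$ and as $g'u$ with $g,g'\geq 1$.

We write $[g,h]=ghg^{-1}h^{-1}$, $F(S)$ for the free group on $S$, and $F_k$ for the free group of rank $k$. For group-valued functions, $\delta_x(g)$ is the function which is $g$ at $x$ and $1$ elsewhere. Other letters are local to the section in which they are introduced.

\section{The Construction}

Besides Theorem \ref{thm:countable}, which is proved in Section \ref{sec:countable}, we need two lemmas. For now we take them for granted. The first supplies finitely generated examples for Theorem \ref{thm:classes}.

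\begin{lemma}\label{lem:class}
Let $\C\subseteq 2^\omega$ be a non-empty $\Pi^0_1$ class. There are a finitely generated group $L$ with solvable word problem, a finite set $\Phi\subseteq L$, and $u\in L$, such that $U(\Phi)$ is computably homeomorphic to $\C$ and every cone in $U(\Phi)$ has least element $u$. This relativizes to any oracle.
\end{lemma}

The second passes to a finitely presented group without adding any freedom to the order.

\begin{lemma}\label{lem:fp}
Let $L$ be a finitely generated group with solvable word problem, and let $u\in L$. There are a finitely presented group $\Gamma\geq L$ with solvable word problem and a finite set $\Psi\subseteq\Gamma$ such that, for every cone $Q$ of $L$ with least element $u$, the set $Q\cup\Psi$ generates a cone of $\Gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be computably ordered. Take $L$ from Theorem \ref{thm:countable}. The smallest of the generators of $L^+$ is the least element $u$ of $L^+$. By Lemma \ref{lem:fp}, $L^+$ extends to a finitely generated cone of a finitely presented group.

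Conversely, suppose that $\Gamma$ is finitely presented and that $\Gamma^+$ is finitely generated. Given a word $w$, search for a proof that $w$ is trivial, or that $w$ or $w^{-1}$ equals a non-empty product of generators of $\Gamma^+$. Exactly one of the three searches succeeds. So the order is computable on $\Gamma$, and hence on each finitely generated subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
We may assume that the class $\C$ is non-empty. Take $L,\Phi,u$ from Lemma \ref{lem:class}, and then $\Gamma,\Psi$ from Lemma \ref{lem:fp}. No cone properly contains another. So restriction to $L$ is a bijection from $U(\Phi\cup\Psi)\subseteq\LO(\Gamma)$ to $U(\Phi)\subseteq\LO(L)$, whose inverse sends $Q$ to the semigroup generated by $Q\cup\Psi$. This semigroup is uniformly c.e.\ in $Q$, and being a cone, it is uniformly computable in $Q$. The second statement is the relativized form of Lemma \ref{lem:class}.
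\end{proof}

\section{Generating a Cone}\label{sec:cones}

We begin with a version of Ito's amalgamation theorem \cite{Ito}. We include a proof because we need it for cones which are not finitely generated.

\begin{lemma}\label{lem:amalgam}
Let $A$ and $B$ be left-ordered groups with least positive elements $a$ and $b$. Let $z$ be central and cofinal in both, with $a<z$ and $b<z$. Put $x=z^{-1}ab$. Then $A^+\cup B^+\cup\{x\}$ generates a cone of $A*_{\langle z\rangle}B$, whose least element is $x$.
\end{lemma}
\begin{proof}
Let $A_0=\{\alpha\in A:1<\alpha<z\}$, and define $B_0$ in the same way. Each element is uniquely $w=z^nw_1\cdots w_m$, with the $w_i$ alternately in $A_0$ and $B_0$. Let $d$ be the number of $i$ with $w_i\in A_0$ and $w_{i+1}\in B_0$, except that $d=-1$ if $m=0$. Put $\nu(w)=n+d$ and $Q=\{w:\nu(w)\geq0\}$.

The map $g\mapsto zg^{-1}$ preserves $A_0$ and $B_0$, so $\nu(w)+\nu(w^{-1})=-1$ when $m\geq1$. Hence the group is the disjoint union of $Q$, $Q^{-1}$, and $\{1\}$. For $\alpha\in A_0$ and $\beta\in B_0$ we have $\alpha\beta=z(\alpha a^{-1})x(b^{-1}\beta)$, with $\alpha a^{-1}\geq1$ and $b^{-1}\beta\geq 1$. So $Q$ is contained in the semigroup $M$ generated by $A^+\cup B^+\cup\{x\}$.

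The generators of $M$ lie in $Q$, so it remains to see that left multiplication by them does not decrease $\nu$. This is clear for $z$. If $g\in A_0\cup B_0$ lies in the same factor as $w_1$, then $1<gw_1<z^2$. According as $gw_1$ is less than, greater than, or equal to $z$, the value of $\nu$ is unchanged, rises by one, or does not fall. If $g$ and $w_1$ are in different factors, or $m=0$, then $\nu$ does not fall, and it rises by one when $g\in A_0$. Now either $bw$ does not begin with a syllable from $A_0$, or $bw_1=z$ and $m\geq2$, in which case $\nu(bw)=\nu(w)+1$. Either way $\nu(abw)\geq\nu(w)+1$, and so $\nu(xw)\geq\nu(w)$. Thus $Q=M$ is a cone.

Finally, $x^{-1}a=b^{-1}z$ and $x^{-1}b=z^{-1}(zb^{-1})(za^{-1})b$ are in $Q$. So $x$ is the least of the generators, and hence of $Q$.
\end{proof}

The next lemma follows the argument of Su \cite{Su} for $k=2$.

\begin{lemma}\label{lem:free}
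For even $k\geq2$, the group $F_k\times\langle z\rangle$ has a finitely generated cone in which $z$ is cofinal.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:amalgam}, $\langle a,b,z: a^2=z=b^{k+1}\rangle$ has a cone generated by $a,b,x$. The element $z$ is central and exceeds these, so it is cofinal. Let $H$ be the kernel of the natural map onto $\Z/2\times\Z/(k+1)$. This quotient is cyclic of order $n=2(k+1)$ and is generated by the image of $x$. Since $H/\langle z\rangle$ is free of rank $k$, we have $H\cong F_k\times\langle z\rangle$.

A positive word representing an element of $H$ is a product of elements $x^rgx^{-s}\in H$ with $g\in\{a,b,x\}$ and $0\leq r,s<n$. For $g=x$ such an element is $1$ or $x^n$. For $g=a,b$ it is positive, because $g$ lies above the convex subgroup $\langle x\rangle$.
\end{proof}

We now come to the construction which trades orbits for elements.

\begin{definition}\label{def:hat}
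Let $K$ be a group with a given finite list of automorphisms. Let $F$ be a free group of even rank, with one generator acting as each of these, and one or two more generators acting trivially on $K$. Call one of the extra generators $a$. Let $O=\{y^r:r\in\Z[\sqrt2]\}$ be a multiplicative copy of $\Z[\sqrt2]$, and let $\lambda=1+\sqrt2$. Put
\[ \widehat K=\bigl(K\times(\langle z\rangle\rtimes O)\bigr)\rtimes F. \]
Here $y^r$ commutes with $z$ if $\sqrt2$ divides $r$, and inverts $z$ otherwise. The group $F$ fixes $z$, we have $ay^ra^{-1}=y^{\lambda r}$, and the other generators of $F$ fix $O$. This is consistent because $\lambda$ is a unit congruent to $1$ modulo $\sqrt2$.

Order $H=F\times\langle z\rangle$ by Lemma \ref{lem:free}. For finite $\Phi\subseteq K$, let $\widehat\Phi$ consist of the finitely many generators of $H^+$, the element $y$, and the elements $sy^{-1}$ for $s\in\Phi$.
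\end{definition}

If $K$ is finitely presented, then so is $\widehat K$. If $K$ and the automorphisms are computable, then so is $\widehat K$. Each element of $\widehat K$ is uniquely $ky^rh$ with $k\in K$ and $h\in H$. Given an $F$-invariant left-order on $K$, call $ky^rh$ positive if the first non-trivial one of $k,r,h$ is positive. This is a left-order, since $\widehat K$ preserves the lexicographic order on $\widehat K/H=K\times O$. We call it the \emph{standard order}. Its least positive element is that of $H$.

\begin{lemma}\label{lem:hat}
Let $\Phi\subseteq K$ be finite. Let $Q$ be empty, or a cone of a subgroup of $K$ whose least element lies in $\Phi$. Then the semigroup $M$ generated by $\widehat\Phi\cup Q$ contains $Hy^rH$ for all $r>0$. It also contains $HkOH$ for all $k$ in the semigroup generated by the $F$-orbits of $\Phi\cup Q$.

In particular, if those orbits generate a cone of $K$, then $\widehat\Phi\cup Q$ generates the standard cone of $\widehat K$.
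\end{lemma}
\begin{proof}
Let $M_0=\{g:HgH\subseteq M\}$. It is a semigroup, and it is closed under multiplication by $H$ on both sides. Let $g$ be $y$, or $sy^{-1}$ with $s\in\Phi\cup Q$. Then $g\in M$; for $s\in Q$, write $s=s'u$ with $u$ least in $Q$ and $s'\in Q\cup\{1\}$. Also $g$ inverts $z$. So for $h,h'\in H$,
\[ hgh'=(hz^m)\,g\,(z^mh'), \]
and both outer factors are in $H^+$ for large $m$. Hence $g\in M_0$. Conjugating by powers of $a$, we get $y^{\lambda^n}\in M_0$ and $sy^{-\lambda^n}\in M_0$ for all $n\in\Z$.

Every positive $r\in\Z[\sqrt2]$ is a sum of powers of $\lambda$. Indeed, write $\lambda^nr=p_n+q_n\lambda$ with $p_n,q_n\in\Z$. As $n\to\infty$ this tends to $+\infty$, while its conjugate $p_n+q_n(1-\sqrt2)$ tends to $0$. So $p_n$ and $q_n$ are eventually positive.

Thus $y^r\in M_0$ for $r>0$, and then $sO\subseteq M_0$. Now conjugate by $F$ and take products.
\end{proof}

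We also need a way of producing cones which are generated by finitely many orbits. A \emph{system of levels} for a left-ordered group $K$ consists of a linear order $I$ and convex subgroups $K_{<i}\leq K_i$ for $i\in I$, such that $K_i\leq K_{<j}$ for $i<j$, and every $k\neq1$ lies in some $K_i\setminus K_{<i}$. We call this $i$ the level of $k$.

Let $Y$ be the free $\Z[1/2]$-module, written multiplicatively, with basis elements $y_i^-$ for $i\in I$ and $y_i^+$ for non-maximal $i\in I$. Order $K\times Y$ lexicographically, ranking $y_i^-$ just below level $i$ and $y_i^+$ just above it.

\begin{lemma}\label{lem:absorb}
Let a finitely generated group $\A$ act on $K$ and on $I$, preserving the orders and the assignment of levels. Suppose that $I$ has finitely many orbits, and that its order is the transitive closure of finitely many orbits of pairs. Let $S\subseteq K^+$ be a union of finitely many orbits such that, for each $i$:
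\begin{enumerate}
\item $K_{<i}$ is generated as a group by $S\cap K_{<i}$;
\item every positive element of level $i$ is a product of elements of $K_{<i}$ and elements of $S$ of level $i$.
\end{enumerate}
Let $\A'$ be the finitely generated group generated by $\A$ and the maps which square one basis element of $Y$. Then $\A'$ preserves the cone of $K\times Y$, and this cone is generated by finitely many $\A'$-orbits.
\end{lemma}
\begin{proof}
The invariance is clear. Let $M$ be generated by the $\A'$-orbits of the positive elements
\[ y_i^\pm,\qquad y_i^+(y_i^-)^{-1},\qquad y_j^-(y_i^+)^{-1},\qquad y_i^+s^{-1},\qquad s(y_i^-)^{-1}, \]
where $i<j$ is one of the given pairs and $s\in S$ has level $i$. These are finitely many orbits.

Let $y$ be a basis element and $r>0$. Rescale the basis elements independently, and multiply along a finite chain of the given pairs. This shows that $y^rg\in M$ when $g$ is a power of a lower basis element, or $g=s^{\pm1}$ with $s\in S$ of lower rank than $y$. These $g$ generate the subgroup of all elements ranked below $y$. Since $y$ is central and $r$ can be split into any number of positive parts, $y^rg\in M$ for every $g$ in that subgroup.

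Any other positive element has the form $g_0s_1g_1\cdots s_mg_my^r$, where $m\geq1$, the $s_j\in S$ have level $i$, $y=y_i^-$, and the $g_j$ are ranked below $y$. Choose $n$ with $r+mn>0$. Replace each $s_j$ by $s_jy^{-n}\in M$, and share out $y^{r+mn}$ among the $g_j$ in positive amounts.
\end{proof}

\section{Countable Groups and the Proof of Theorem \ref{thm:countable}}\label{sec:countable}

Every step in this section is effective when $G$ and its order are computable. Replacing $G$ by the lexicographic product $G\times\Q$, we may assume that the order is dense and has no endpoints.

\begin{lemma}\label{lem:chain}
$G$ is an ordered subgroup of a countable left-ordered group $P_\infty$ which has an order-preserving automorphism $\theta$ and a chain of convex subgroups $P_n=\theta^n(P_0)$, $n\in\Z$, increasing with $n$, with union $P_\infty$ and trivial intersection. The positive elements of $P_0\setminus P_{-1}$ form a single double coset $P_{-1}uP_{-1}$.
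\end{lemma}
\begin{proof}
Let $P_0$ be the free product of copies $G_0,G_1,\ldots$ of $G$ and the free group on letters $s_x$, for rational $x\geq1$. It acts on the ordered set $\Q$ as follows. Identify $G$ with $\Q\cap(-1,1)$ by an order isomorphism sending the identity to $0$. Each $G_i$ acts there by left multiplication and fixes all other points. Let $s_x(t)=x+t$ for $t\leq0$ and $s_x(t)=x+r_xt$ for $t\geq0$. Here $r_x=1$ unless $x$ is an integer, and $r_1,r_2,\ldots$ lists the positive rationals. The action includes all rational translations, so it is transitive on increasing pairs.

Let $P_{-1}$ be the stabilizer of $0$. For $|x|<1$ let $g_{i,x}\in G_i$ send $0$ to $x$. Define a transversal by $T(x)=g_{0,x}$ for $|x|<1$, and $T(\pm x)=s_x^{\pm1}$ for $x\geq1$. Put $g|_x=T(gx)^{-1}gT(x)$ and $a_{i,x}=g_{0,x}^{-1}g_{i,x}$. By the Kurosh subgroup theorem (see \cite{LS}), $P_{-1}$ is the free product of the groups $G_i|_x\cong G$ for $|x|\geq1$ and a free group. A basis of the free group consists of the $a_{i,x}$ with $i,x\neq0$, and the $s_y|_x$ with $x\neq0,-y$. So there is an isomorphism $\theta\colon P_{-1}\to P_0$ which matches copies of $G$ with copies of $G$ and basis letters with basis letters.

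In both groups, give weight $2$ to each non-trivial element of a copy of $G$, and weight $1$ to each basis letter and its inverse. A word $g_m\cdots g_1$ fixing $0$ is rewritten in $P_{-1}$ by replacing each $g_j$ by $g_j|_x$, where $x=g_{j-1}\cdots g_1(0)$. For $g\in G_i$ and $|x|<1$ we have $g|_x=a_{i,gx}a_{i,x}^{-1}$. Hence no letter gains weight. Moreover $g_1$ loses weight, since $a_{i,0}=1$ and $s_y^{\pm1}|_0=1$. So $\theta$ strictly decreases the weight of every non-trivial element of $P_{-1}$.

It follows that for each $g\neq1$ in $P_0$ there is a first $n\geq0$ such that $\theta^n(g)$ moves $0$. Call $g$ positive if $\theta^n(g)(0)>0$. This is a left-order, which is preserved by $\theta$ and agrees with the given order on $G_0$. Let $P_\infty$ be the direct limit of copies of $P_0$ along $\theta^{-1}$. The last assertion follows from transitivity on increasing pairs.
\end{proof}

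The groups $P_n$ are not finitely generated, so Lemma \ref{lem:absorb} does not yet apply. We will pack their elements into one function, in the manner of Neumann \cite{Neu}.

Let $X$ be the set of positive elements of $\Z[1/6]$. Let Thompson's group act on $[0,1]$ in the usual way \cite{CFP}, and trivially on $[1,\infty)$. Let $\F$ be generated by the dilation $x\mapsto2x$ and the conjugates of Thompson's group under dilations by powers of $3$. Each element of $\F$ is piecewise linear with finitely many breakpoints, has slopes which are powers of $2$, and is a dilation near $\infty$. Since Thompson's group is transitive on increasing tuples of dyadic rationals in $(0,1)$, the group $\F$ is transitive on increasing tuples from $X$.

The group $\F$ acts on functions $k\colon X\to P_\infty$ by moving the argument. Let $\theta$ act by $(\theta k)(3x)=\theta(k(x))$. The group $\A=\langle\F,\theta\rangle$ is finitely generated, and $\F$ is normal in it. List $P_0\setminus P_{-1}$ as $u_0=u,u_1,\ldots$, and define
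\[ f\bigl(5^i(1-15\cdot2^{-j})\bigr)=u_i\qquad(i\geq0,\ j\geq5), \]
with $f=1$ elsewhere. We call the points with a given $i$ a \emph{column}. Let $K$ be the group generated by the translates of $f$ under $\A$. A translate has \emph{height} $m$ if it lies in $\F\theta^mf$, and $K^{(m)}$ is the group generated by the translates of height $m$. Every element of $K$ has well-ordered support and takes its values in some $P_n$.

Take $\alpha\in\F$ which is supported in $(5^i/4,2\cdot5^i)$ and equals $x\mapsto(x+5^i)/2$ on $[5^i/2,5^i]$. Then $f\cdot(\alpha f)^{-1}$ has the value $u_i$ at one point and is trivial elsewhere. The $u_i$ generate $P_0$. So $K^{(m)}$ contains all finitely supported functions with values in $P_m$.

\begin{lemma}\label{lem:overlap}
Given finitely many translates of $f$, one can effectively split the union of their supports into a finite set and finitely many infinite pieces. On each piece, every one of the translates is either identically trivial or nowhere trivial, and those of the second kind are equal there and have the same height.
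\end{lemma}
\begin{proof}
Beyond some computable bound, each translate is a dilate of some $\theta^mf$ by some $2^\ell$. Its support there consists of points $2^{\ell-j}3^m5^i(2^j-15)$. Since $2^j-15$ is coprime to $30$, such a point determines $j,i,m,\ell$. So two of these dilates are equal or have disjoint supports.

Below the bound there are only finitely many columns. Up to a finite set, the $i$th column of a translate of height $m$ is $\{r-15\cdot3^m5^i2^{-j}:j\geq j_0\}$ for some $r$ and $j_0$. Two such sets have finite intersection unless they have the same $r$, $m$, and $i$. In that case they eventually coincide, and they carry the same value $\theta^m(u_i)$.
\end{proof}

So a product of translates is trivial if and only if it is trivial on the finite set and has exponent sum zero on each piece. In particular, $K$ is computable when $G$ is computably ordered.

Say that $k\neq1$ has level $(n,x)$ if $n$ is least such that $k$ has values in $P_n$, and $x$ is least such that $k(x)\notin P_{n-1}$. Give $k$ the sign of $k(x)$. This defines an $\A$-invariant left-order on $K$ which extends the order on $\delta_1(G)\cong G$. It has a system of levels indexed by $I=\Z\times X$, where $(n,x)<(n',x')$ if $n<n'$, or if $n=n'$ and $x>x'$. The group $\A$ is transitive on $I$. The order on $I$ is generated by the pairs with $n'-n\in\{0,1\}$, and these form four orbits.

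\begin{proof}[Proof of Theorem \ref{thm:countable}]
Let $S$ be the union of the orbits of $f$ and $\delta_1(u)$. We check the two conditions of Lemma \ref{lem:absorb} at a level $i=(n,x)$. If $k$ is positive of level $i$, then $k(x)=h\theta^n(u)h'$ with $h,h'\in P_{n-1}$. So $k\in\delta_x(h)\delta_x(\theta^nu)K_{<i}$, which gives (2).

For (1), let $k\in K_{<i}$. By Lemma \ref{lem:overlap}, the translates commute modulo the normal subgroup of finitely supported functions. So $k$ is the product of a finitely supported function and elements $k_m\in K^{(m)}$, one for each of finitely many $m$. At all but finitely many points, at most one $k_m$ is non-trivial, and its value is a power of some $\theta^m(u_j)$, and so lies in $P_m\setminus P_{m-1}$. Now $k$ has values in $P_n$, and has values in $P_{n-1}$ on $(0,x]$. Hence $k_m$ has finite support for $m>n$, and $k_n$ has finite support in $(0,x]$. Multiplying $k$ by translates of height less than $n$, which lie in $S\cap K_{<i}$, we may therefore assume that $k\in K^{(n)}$ and that $k$ is trivial on $(0,x]$.

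Write $k$ as a word in translates of height $n$. As the support of $k$ is well-ordered, it lies in $[x',\infty)$ for some $x'>x$. Choose $\beta\in\F$ which fixes $[x',\infty)$ pointwise and moves the supports of all these translates into $(x,\infty)$. Then $k=\beta k$ is a word in elements of $S\cap K_{<i}$.

By Lemmas \ref{lem:absorb} and \ref{lem:hat}, the group $L=\widehat{K\times Y}$ has a finitely generated cone extending that of $G$. It has solvable word problem when $G$ is computably ordered.
\end{proof}

\section{Effectively Closed Sets and the Proof of Lemma \ref{lem:class}}

There is a computable embedding of $2^\omega$ in $[0,1]$ whose image consists of transcendental numbers: use a tree of nested intervals which avoid the $n$th algebraic number at stage $n$. Identify $\C$ with its image. Let $R$ be the additive group of the field $\Q(x)$, and let $\mathcal P$ be the set of rational functions which are positive everywhere on $\C$. It contains the non-zero squares, and by compactness it is c.e. List it as $p_0,p_1,\ldots$.

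The following is a variant of the fact that Archimedean semiorderings of fields are orderings (see \cite{Pre}).

\begin{lemma}\label{lem:field}
The orders on the group $R$ which are invariant under multiplication by $\mathcal P$ and have $1>0$ are exactly those given by evaluation at a point $\xi\in\C$.
\end{lemma}
\begin{proof}
Evaluation clearly gives such an order. Conversely, fix one. Every member of $\mathcal P$ is positive, so $-1<x<2$. Let $\xi=\sup\{q\in\Q:q<x\}$. For rationals $q<\xi<q'$, put $g=(x-q)(q'-x)$. Multiplying by squares, we see in turn that $1/(x-q)$ and $1/(q'-x)$ are positive, that their sum $(q'-q)/g$ is positive, and that $g$ is positive. If $\xi\notin\C$, we could choose $q,q'$ so that $-g\in\mathcal P$. So $\xi\in\C$.

Suppose that $r\in R$ and $r(\xi)>0$. Choose $q,q'$ so that the function $r$ is positive on $[q,q']$. Let $p$ be a positive function on $\C$ which is a small constant on $\C\cap[q,q']$ and a large constant on the rest of $\C$. Then $p$ is continuous, and $r-pg$ is positive on $\C$. By the Weierstrass approximation theorem we may replace $p$ by a rational polynomial. Then $p$ and $r-pg$ are in $\mathcal P$, and so $r=(r-pg)+pg>0$.
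\end{proof}

Let $K=\bigoplus_{i,j\in\Z}Re_{ij}$, with the following three computable automorphisms. The first sends $e_{ij}$ to $e_{i+1,j}$. The second sends $e_{0j}$ to $e_{0,j+1}$ and fixes the other coordinates. The third multiplies the coordinate $(i,j)$ by $p_i$ when $i,j\geq0$, and fixes the others.

The commutator of the third with a conjugate of the second multiplies a single coordinate by $p_i^{\pm1}$. So the group they generate can multiply any one coordinate by any member of $\mathcal P$. It follows that a non-zero invariant subgroup contains a non-zero element supported on one coordinate. Since every element of $R$ is a difference of two squares, such a subgroup is all of $K$.

Let $\Phi_0=\{e_{00},\,e_{00}-e_{01},\,e_{00}-e_{10}\}$, and consider an invariant order on $K$ in which $\Phi_0$ is positive. By Lemma \ref{lem:field}, all the coordinates are ordered by evaluation at the same $\xi\in\C$. Rescaling and shifting coordinates shows that $e_{ij}$ is infinitely larger than $e_{i,j+1}$ and than every $e_{i+1,j'}$. So the order is lexicographic. Conversely each $\xi\in\C$ gives such an order, and $\xi$ and the order uniformly compute each other.

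\begin{proof}[Proof of Lemma \ref{lem:class}]
Let $L=\widehat K$ and $\Phi=\widehat{\Phi_0}$, and use the notation of Definition \ref{def:hat}. The group $L$ is finitely generated and has solvable word problem. It suffices to show that every order in $U(\Phi)$ is the standard order obtained from one of the orders on $K$ just described. These standard orders do lie in $U(\Phi)$, and they all have the same least positive element.

Fix an order in $U(\Phi)$. By Lemma \ref{lem:hat}, it is standard on the subgroup $OH$, and the elements of $\Phi_0$ lie above $OH$. Let $V$ be the convex hull of $\langle y\rangle$. This is also the convex hull of $OH$, so it is preserved by left multiplication by $OH$.

Each $k\in K$ commutes with $y$. So either $kV=V$, or $kV$ lies entirely on one side of $V$, namely the side given by the sign of $k$. The $k$ of the first kind form an $F$-invariant subgroup which omits $e_{00}$, and so this subgroup is trivial. Therefore $hkh'$ has the sign of $k$ whenever $k\in K\setminus\{1\}$ and $h,h'\in OH$. This says that the order on $K$ is invariant and that the order on $L$ is standard.

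The whole argument relativizes.
\end{proof}

\section{A Finite Presentation and the Proof of Lemma \ref{lem:fp}}

Fix $L$ and $u$. Call a cone of $L$ \emph{admissible} if its least element is $u$. All groups and finite sets built below are independent of the choice of admissible cone. We use the following results.
\begin{itemize}
\item[(A)] A finitely generated group with solvable word problem is an undistorted subgroup of a finitely presented group with solvable word problem \cite[Theorem 1.1]{BORS}.
\item[(B)] Every finitely presented group is the quotient of a finitely presented $C'(1/6)$ group by a finitely generated normal subgroup \cite{Rips}.
\item[(C)] A finitely presented $C'(1/6)$ group has a subgroup of finite index which embeds quasi-isometrically in a right-angled Artin group \cite{Wise,Agol,HW}.
\item[(D)] Every right-angled Artin group embeds quasi-isometrically in a braid group \cite{KK}, and every braid group has a finitely generated cone \cite{DD}.
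\end{itemize}

\subsection*{The machine}

Let $W_e$ be the $e$th c.e.\ set of group words in variables $x_1,x_2,\ldots$, and let $\langle\cdot,\cdot\rangle$ be a computable pairing function. In $F(a,b,c)$ put $v_j=[c^{-j}bc^j,a]$ and
\[ \R=\{w(v_{\langle e,1\rangle},v_{\langle e,2\rangle},\ldots):e\geq0,\ w\in W_e\}. \]
Enumerate $\R$ as $w_0,w_1,\ldots$. In $F(a,b,c,p,q)$, the elements $p^jqw_jp^{-j}$ lie in distinct free factors of the kernel of the exponent sum of $p$. So they generate a subgroup with decidable membership. Let $D$ be the amalgam of two copies of $F(a,b,c,p,q)$ along this subgroup. It has solvable word problem.

Let $F_D$ be free on the ten generators of $D$, and let $N_D$ be the kernel of $F_D\to D$. Let $\eta\colon F_D\to F(a,b,c)$ fix the letters $a,b,c$ of the first copy and kill the other seven. Then $\eta(N_D)$ is the normal closure of $\R$.

\begin{lemma}\label{lem:machine}
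There is a braid group $\B$ such that, from a rational $\varepsilon>0$, one can compute a subgroup $E=\langle g_1,\ldots,g_r\rangle\leq\B$, an algorithm for membership in $E$, a homomorphism $\pi\colon E\to D$, and words $d_i\in F_D$ representing $\pi(g_i)$, such that:
\begin{enumerate}
\item $|\pi(g)|_D\leq\varepsilon|g|_\B$ for all $g\in E$;
\item every $\rho\in N_D$ equals $v(d_1,\ldots,d_r)$ in $F_D$ for some word $v$ such that $v(g_1,\ldots,g_r)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply (A) to $D$ to get a group $H$. By (B) and (C), there is an undistorted finitely generated subgroup $K$ of a right-angled Artin group, and a map $\pi$ from $K$ onto a finite-index subgroup of $H$, with finitely generated kernel. Let $E=\pi^{-1}(D)$. Membership of $E$ in $K$ is decidable, and $|\pi(g)|_D$ is at most a constant times $|g|_K$ for $g\in E$.

The preimage of $\pi(E)$ in $F_D$ has finite index and contains $N_D$. Choose finitely many generators $d_i$ for it, and lift their images to elements $g_i\in E$. Add generators $g_i$ of $\ker\pi$, with $d_i=1$. These generate $E$. Given $\rho\in N_D$, write it as a word in the first generators $d_i$. The same word in the $g_i$ lies in $\ker\pi$, so it can be cancelled by the added generators. This gives (2).

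Raising each standard generator of a right-angled Artin group to the power $m$ defines an embedding which multiplies word lengths by $m$. Follow it with a fixed embedding from (D). For $m$ a suitable multiple of $1/\varepsilon$ we get (1). Membership remains decidable because $K$ is undistorted in $\B$.
\end{proof}

Next we put $\B$ and $L$ into one ordered group. The Klein bottle group $\mathrm{Kl}=\langle h_1,h_2:h_2h_1h_2^{-1}=h_1^{-1}\rangle$ has a cone generated by $h_1,h_2$. Its least element is $h_1$, and $h_2^2$ is central and cofinal.

\begin{lemma}\label{lem:top}
There are a finitely generated group $\Lambda_0\geq L$ with solvable word problem, a generator $\zeta$ of an infinite cyclic direct factor of $\Lambda_0$, and $h_0\in\Lambda_0$, with the following property. For even $k\geq2$, put
\[ \Lambda=(\B\times F_k\times F_k\times\Lambda_0)*_{\zeta=h_2^2}\mathrm{Kl},\qquad\tau=h_0h_1. \]
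There is a finite $\Psi_0\subseteq\Lambda$ such that, for each admissible $Q$, the set $Q\cup\Psi_0$ generates a cone of $\Lambda$ with least element $\tau$.
\end{lemma}
\begin{proof}
Order $K=\langle\zeta\rangle\times\B\times(F_k\times\Z)\times(F_k\times\Z)$ lexicographically, with $\zeta$ dominant, using a finitely generated cone on each of the four factors. Apply Lemma \ref{lem:absorb} with four levels and $\A$ trivial. Then order $(K\times Y)\times L$ lexicographically, using $Q$ on $L$.

Let $y$ be the lowest basis element of $Y$. Every positive element of $K\times Y$ is $gy^r$ with $g\geq1$ and $r>0$, and $r$ can be split into any number of positive parts. So the cone of $K\times Y\times L$ is generated by $Q$, the orbits from Lemma \ref{lem:absorb}, and the orbits of $y\ell^{\pm1}$ for generators $\ell$ of $L$.

Now apply Lemma \ref{lem:hat}. The automorphisms act only on $Y$, so the resulting group is $\B\times F_k\times F_k\times\Lambda_0$, where $\Lambda_0$ does not depend on $k$. In it $\zeta$ is central and cofinal, and the least positive element is a fixed element of $\Lambda_0$. Finish with Lemma \ref{lem:amalgam}.
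\end{proof}

The group $\Lambda$ has solvable word problem. Let $S=\{s_1,\ldots,s_{|S|}\}$ consist of the standard generators of $\B$, bases $b_1,\ldots,b_k$ and $c_1,\ldots,c_k$ of the two copies of $F_k$, generators of $\Lambda_0$ which include generators of $L$, and $h_1,h_2$. Since $|S|-2k$ is constant, we can fix $k$ with $k^2>|S|$. Regard $\tau$ as a fixed word, with $h_0$ spelled in the generators of $\Lambda_0$.

\subsection*{A self-similar group}

For a group $P$, let $C(P)$ be the subgroup of $P^\Z\rtimes\langle\sigma\rangle$ generated by the right shift $\sigma$ and the functions $\Delta p$, where $\Delta p$ has the value $p$ at $j\geq0$ and $1$ at $j<0$. The elements with $\sigma$-exponent zero are the functions which are trivial for $j\ll0$ and constant for $j\gg0$. We have
\begin{equation}\label{eq:shift}
[\Delta p,\sigma]=\delta_0(p).
\end{equation}
If $P$ is a quotient of $F(S)$, then $C(P)$ is generated by the set of letters $T=\{\sigma\}\cup\{\Delta s:s\in S\}$. Choose $\xi_{ij}\in T$, for $1\leq i,j\leq k$, so that every letter of $T$ occurs.

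For each index $e$ we will define an action of $\Lambda$ on $\Z$, and a \emph{label} $s|_n\in F(T)$ for each $s\in S$ and $n\in\Z$. Labels extend to words by the rule $(vw)|_n=v|_{wn}\,w|_n$. Certain non-negative integers will be \emph{special}. These are identified with the \emph{line points} $(i,j,r)$, where $1\leq i,j\leq k$ and $r\in\Z$, and with the \emph{machine points}, which are the cosets in $\B/E$ for a subgroup $E$ chosen below. The coset $E$ is placed at $0$, and the points $(i,j,0)$ at $1,\ldots,k^2$. Except as stated, each letter fixes each point and has empty label there.
\begin{itemize}
\item $h_1(n)=n+1$ and $h_2(n)=-n$. Thus $\tau$ is the shift, with empty labels.
\item $c_j$ sends $(i,j,r)$ to $(i,j,r+1)$.
\item $b_i$ has the label $\xi_{ij}$ at $(i,j,r)$ for $r\geq1$.
\item $\B$ acts on the machine points by left multiplication, with labels given below.
\end{itemize}

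The word $[c_j^{-1},b_i]$ is trivial in $\Lambda$. It has the label $\xi_{ij}$ at $(i,j,0)$, and trivial labels elsewhere. Conjugating by powers of $\tau$, we get for each $n\in\Z$ and $\xi\in T$ a word $\partial_n(\xi)$ which is trivial in $\Lambda$ and whose only non-trivial label is $\xi$, at $n$. These words do not depend on $e$ or $E$. Let $\eta_e\colon F_D\to F(S)$ be $\eta$ followed by the substitution
\begin{equation}\label{eq:subst}
a\mapsto\partial_0(\sigma),\qquad b\mapsto\prod_{i\leq|S|}\partial_{\langle e,i\rangle}(\Delta s_i),\qquad c\mapsto\tau.
\end{equation}
Under \eqref{eq:subst}, each $v_j$ becomes a word which is trivial in $\Lambda$. If $j=\langle e,i\rangle$ with $i\leq|S|$, its only non-trivial label is $[\Delta s_i,\sigma]$, at $0$, and we call this word $\varphi(s_i)$. For the other $j$ all its labels are trivial. This defines an endomorphism $\varphi$ of $F(S)$.

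Now take $E$ and $\pi$ from Lemma \ref{lem:machine}, with $\varepsilon$ so small that $\eta_e$ multiplies lengths by at most $1/(2\varepsilon)$. For a machine point $n$, let $[n]$ be a shortest word representing that coset, and let $\ell(n)$ be its length. For line points put $\ell(n)=0$. Place the remaining special points one at a time, in increasing order, so that
\begin{equation}\label{eq:space}
|n-n'|\geq\ell(n)+\ell(n')
\end{equation}
for all distinct special $n,n'$. For a generator $g$ of $\B$ and a machine point $n$, set
\[ g|_n=\Delta\eta_e(d),\quad\text{where $d\in F_D$ is a shortest word for }\pi\bigl([gn]^{-1}g[n]\bigr). \]
Here $\Delta$ is applied letter by letter. The defining relations of $\Lambda$ hold on $\Z$, so we have an action. Everything is uniformly computable from $e$.

Let $N_0$ be the normal closure of $\eta_e(N_D)$ in $F(S)$. In $C(F(S)/N_0)$, the last displayed formula holds for every word $g$ in the generators of $\B$. So the relators of $\B$ have trivial labels in this group. So do all the other defining relators of $\Lambda$, except for the commutators $[c_j^{-1},b_i]$, each of which fails at one known point. Given a word which is trivial in $\Lambda$, we can search for an expression of it as a product of conjugates of relators. Thus we can compute a finite set outside of which its labels are trivial in $C(F(S)/N_0)$.

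For a normal subgroup $N$ of $F(S)$, let $N^*$ be the normal subgroup of those words which are trivial in $\Lambda$ and all of whose labels are trivial in $C(F(S)/N)$. Let $N(e)$ be the least normal subgroup $N\supseteq N_0$ such that $N^*\subseteq N$. When $N\supseteq N_0$, the previous paragraph shows that membership of a given word in $N^*$ reduces to membership of a computable finite list of words in $N$. So $N(e)$ is c.e., uniformly in $e$. Identify $x_i$ with $s_i$. By the recursion theorem, we can fix $e$ with
\[ W_e=N(e). \]
From now on $N=N(e)$, $P=F(S)/N$, and $C=C(P)$.

\begin{lemma}\label{lem:fixed}
$N=N^*$.
\end{lemma}
\begin{proof}
The subgroup $N_0$ is normally generated by the image of $\R$ under \eqref{eq:subst}. The words coming from an index other than $e$ are trivial in $\Lambda$ and have trivial labels. The others are the words $\varphi(w)$ with $w\in W_e=N$. Such a word is trivial in $\Lambda$, and by \eqref{eq:shift} its only possibly non-trivial label is $\delta_0(w)$, which is trivial in $C$. So $N_0\subseteq N^*$. Since $N^*\subseteq N$, we also have $(N^*)^*\subseteq N^*$. The minimality of $N$ gives $N\subseteq N^*$.
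\end{proof}

So an element $p\in P$ is determined by its image in $\Lambda$ and its labels $p|_n\in C$. The kernel of $P\to\Lambda$ is $\bigoplus_{n\in\Z}C_n$, where $C_n$ is the copy of $C$ generated by the $\partial_n(\xi)$. We identify $C$ with $C_0$, so that $\sigma$ and $\Delta p$ are elements of $P$, and $C_n=\tau^nC\tau^{-n}$. The map $\varphi$ induces the embedding $p\mapsto\delta_0(p)$ of $P$ into $C\leq P$. The generators of $L$ fix every point and have empty labels, so $L$ embeds in $P$. Let
\[ \Gamma_0=\langle P,t: tpt^{-1}=\varphi(p)\text{ for }p\in P\rangle. \]

\begin{lemma}\label{lem:presentation}
$\Gamma_0$ is finitely presented.
\end{lemma}
\begin{proof}
In this proof, $\sigma$ and $\Delta s$ denote the words $\partial_0(\sigma)$ and $\partial_0(\Delta s)$, and $\Delta$ is extended multiplicatively to $F(S)$. Consider the group on $S\cup\{t\}$ with the following relations, where $s,s'\in S$, $\xi\in T$, and $g_i,d_i$ are as in Lemma \ref{lem:machine}:
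\begin{enumerate}
\item $tst^{-1}=\varphi(s)$;
\item the finitely many defining relations of $\B$;
\item $g_i\xi g_i^{-1}=\Delta\eta_e(d_i)\cdot\xi\cdot\Delta\eta_e(d_i)^{-1}$;
\item $[\Delta s,\sigma]=\varphi(s)$, and $\varphi(s)$ commutes with $\sigma(\Delta s')\sigma^{-1}$.
\end{enumerate}
All of these hold in $\Gamma_0$. For (3), note that $g_i$ fixes $0$ and has the label $\Delta\eta_e(d_i)$ there. It suffices to show that they imply $w=1$ for each $w\in N$.

Since $w\in W_e$, there is $\rho\in N_D$ with $\eta_e(\rho)=\varphi(w)$. Take the word $v$ given by Lemma \ref{lem:machine}(2). By (3), conjugation by $v(g_1,\ldots,g_r)$ acts on $\langle T\rangle$ as conjugation by $\Delta\eta_e(\rho)=\Delta\varphi(w)$. By (2), $v(g_1,\ldots,g_r)=1$. Hence $\Delta\varphi(w)$ commutes with $\sigma$.

By (4), $[\Delta w',\sigma]=\varphi(w')$ for every word $w'$. Taking $w'=\varphi(w)$ gives $\varphi^2(w)=1$. By (1), $w=1$.
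\end{proof}

The next estimate is what makes the self-reference well-founded.

\begin{lemma}\label{lem:short}
Let $w$ be a word in $S$ which is trivial in $\Lambda$ but not in $F(S)$. Then each $w|_n$ is conjugate in $C$ to a word in $T$ which is shorter than $w$.
\end{lemma}
\begin{proof}
Let $\beta$ be the number of occurrences of the letters $b_i^{\pm1}$ in $w$. The $b_i$ generate a free subgroup of $\Lambda$, so $\beta<|w|$.

The word $w$ traces a closed path from $n$, and $w|_n$ is the product of the labels along it. We view the path cyclically, which only conjugates this product. Between two consecutive visits to special points, the path either follows a single letter other than $h_1^{\pm1},h_2^{\pm1}$, or moves only by $h_1^{\pm1},h_2^{\pm1}$ and has empty labels. In the second case, if the two special points $m,m'$ are different, we call this part of the path a \emph{jump}. Since $h_2$ preserves absolute values, \eqref{eq:space} shows that a jump contains at least $\ell(m)+\ell(m')$ letters $h_1^{\pm1}$.

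Suppose first that there are no jumps. If the path meets no machine point, then its label has length at most $\beta$. Otherwise it meets no line point. Consider the labelling with values in $E$ which assigns $[gm]^{-1}g[m]$ to a generator $g$ of $\B$ at a machine point $m$, and is trivial otherwise. It gives trivial labels to every defining relator of $\Lambda$, and hence to $w$. So in this case $w|_n=1$ in $C$.

If there are jumps, cut them out. The special points on each remaining segment are all line points or all machine points. The segments of the first kind contribute at most $\beta$ letters in total. Suppose that a segment of the second kind runs from $m$ to $m'$, and let $g$ be the product of the generators of $\B$ which it applies at machine points. By Lemma \ref{lem:machine}(1) and the choice of $\varepsilon$, its label is equal in $C$ to a word of length at most
\[ \tfrac12\bigl(\ell(m)+|g|+\ell(m')\bigr). \]
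The terms $\ell(m)$ and $\ell(m')$ are paid for by the letters $h_1^{\pm1}$ in the adjacent jumps. So the total length is at most $\beta+\frac12(|w|-\beta)<|w|$.
\end{proof}

Define the \emph{descent} of a non-trivial $p\in P$ as follows. If $p$ is non-trivial in $\Lambda$, stop. Otherwise pass to $p|_n\in C$, for the least $n$ such that this is non-trivial. If it has non-zero $\sigma$-exponent, stop. Otherwise it is a function $\Z\to P$. Pass to its first non-trivial value, and repeat.

Conjugating an element of $\bigoplus C_n$ permutes and conjugates its coordinates, and the same holds for the functions in $C$. Also, the values of a function given by a word in $T$ are given by words in $S$ which are no longer. So by Lemma \ref{lem:short}, each round of the descent decreases the least length of a conjugate. Hence every descent stops.

It follows that being non-trivial in $P$ is witnessed by a finite computation, namely a sequence of labels and values which ends in a non-trivial element of $\Lambda$ or a non-zero $\sigma$-exponent. Since $N$ is c.e., the word problem of $P$ is solvable. Every word in $\Gamma_0$ can be effectively rewritten as $t^{-m}pt^n$ with $m,n\geq0$, so the word problem of $\Gamma_0$ is solvable too.

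\subsection*{The order}

Fix an admissible $Q$, and order $\Lambda$ by Lemma \ref{lem:top}. Give $p\in P\setminus\{1\}$ the sign of the element of $\Lambda$, or of the $\sigma$-exponent, at which its descent stops. Induction on the length of descents shows that this is a left-order. It is preserved by $\varphi$, so it extends to $P_\infty=\bigcup_nt^{-n}Pt^n$. Extend it to $\Gamma_0=P_\infty\rtimes\langle t\rangle$ by letting the exponent of $t$ dominate.

Conjugation by $\tau$ preserves the order on $P$, because $\tau$ is the least positive element of $\Lambda$ and it shifts the $C_n$. Conjugation by $\sigma$ also preserves the order on $P$. Moreover, if $p\in P$ has this property then so does $\varphi(p)$. Therefore $\A=\langle t,\tau,\sigma\rangle$ acts on $\Gamma_0$ by order-preserving inner automorphisms.

\begin{lemma}\label{lem:orbits}
There is a finite $\Phi\subseteq\Gamma_0$, independent of $Q$, such that the $\A$-orbits of $Q\cup\Phi$ generate $\Gamma_0^+$.
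\end{lemma}
\begin{proof}
Let $J'$ be generated by the subgroups
\[ t^{-n}C_jt^n\quad\text{and}\quad t^{-n}\sigma^j(\Delta P)\sigma^{-j}t^n\qquad(n,j\geq1), \]
and let $J$ be generated by $J'$ and the $C_j$ with $j\geq1$. Informally, these consist of the elements which a descent reaches after $P$ and after $C$, respectively. The group $J'$ commutes with $P$, and $J$ commutes with $C$. Also, $tJ't^{-1}$ is generated by $J$ and the $\sigma^j(\Delta P)\sigma^{-j}$ with $j\geq1$. Every element of $\sigma J$ is positive. Put
\[ \gamma_1=\tau,\qquad\gamma_2=t^{-1}\sigma t,\qquad\gamma_3=\tau t\tau^{-1},\qquad\gamma_4=t^{-1}\tau,\qquad\sigma_i=\gamma_i\sigma\gamma_i^{-1}. \]
Then $\sigma_1,\sigma_3\in C_1$ and $\sigma_2,\sigma_4\in J'$, so all the $\sigma_i$ lie in $J$.

Let $\Phi$ consist of $u$, $t$, $\tau$, $\sigma$, lifts to $P$ of the elements of $\Psi_0$, and the elements
\[ \sigma(\Delta s)^{\pm1},\qquad\sigma\cdot t^{-1}\sigma(\Delta s)^{\pm1}\sigma^{-1}t,\qquad\sigma\sigma_i^{-2} \]
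for $s\in S$ and $i\leq4$. All of these are positive. Let $M$ be the semigroup generated by the $\A$-orbits of $Q\cup\Phi$. We show in three steps that $M=\Gamma_0^+$.

\emph{Step 1. For each $h\in J$ there is $n\geq0$ with $\sigma^nh\in M$.} Let $Z$ be the set of all $h\in\Gamma_0$ with this property. It contains $M$ and $\sigma^{-1}$. It is a monoid, because $M$ is invariant under conjugation by $\sigma$. By the choice of $\Phi$, it therefore contains $C$, the group $t^{-1}\sigma(\Delta P)\sigma^{-1}t$, and the elements $\sigma_i^{-1}$. If $\sigma^nh\in M$, then
\[ \gamma_ih\gamma_i^{-1}=\sigma_i^{-n}\cdot\gamma_i(\sigma^nh)\gamma_i^{-1}\in Z. \]
So $\gamma_iZ\gamma_i^{-1}\subseteq Z$. Conjugating repeatedly by $\gamma_1$ and by $\gamma_2$ gives $C_j\subseteq Z$ and $t^{-1}\sigma^j(\Delta P)\sigma^{-j}t\subseteq Z$ for all $j\geq1$. Conjugation by $\gamma_4$ sends $C_{j-1}$ to $t^{-1}C_jt$, and agrees with conjugation by $t^{-1}$ on $J'$. Hence $Z$ contains all the subgroups which generate $J$.

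\emph{Step 2. $J\gamma_i\subseteq M$ for $i=1,2,3$.} These $\gamma_i$ lie in $M$. Given $h\in J$, take $n$ from Step 1. Since $\sigma$ commutes with $h$ and with $\sigma_i$,
\[ h\gamma_i=(\sigma^nh)\,(\sigma\sigma_i^{-2})^n\,(\sigma^{-2n}\gamma_i\sigma^{2n})\in M. \]

\emph{Step 3. Every positive $g$ lies in $M$.} We may conjugate by $\A$ at will. If $g\notin P_\infty$, then $g=ht^n$ with $h\in P_\infty$ and $n\geq1$, and it suffices to treat $ht$. Conjugate by a power of $t$ so that $h\in C$, and then conjugate by $\tau$. The result lies in $C_1\gamma_3\subseteq M$.

Otherwise we may assume that $g\in P$. More generally, let $g\in pJ'$ with $p\in P$ positive, and use induction on the length of the descent of $p$.

Suppose that $p$ is non-trivial in $\Lambda$. Its image is $\tau\lambda$ with $\lambda\geq1$, and $\lambda$ lifts to an element $m\in P$ which is a possibly empty product of elements of $Q\cup\Phi$. So $g=h\tau m$ with $h\in(\bigoplus C_n)J'$. Conjugating $h\tau$ by a large power of $\tau$ puts it in $J\gamma_1\subseteq M$.

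Suppose that $p$ is trivial in $\Lambda$. After conjugating by a power of $\tau$, we have $g\in cJ$, where $c\in C$ is the first non-trivial label of $p$. If $c$ has non-zero $\sigma$-exponent, then $g=h\sigma^n$ with $n\geq1$, where $h$ is the product of a function in $C$ and an element of $J$. Conjugate by a large power of $\sigma$ so that $h\in tJ't^{-1}$. Then $t^{-1}(h\sigma)t\in J\gamma_2\subseteq M$.

Finally, suppose that $c$ is a function. Conjugate by a power of $\sigma$ so that its first non-trivial value $p'$ is at $0$. Then $g\in\delta_0(p')\cdot tJ't^{-1}$, and so $t^{-1}gt\in p'J'$. The element $p'$ is positive and has a shorter descent, so $g\in M$ by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fp}]
Let $\Gamma=\widehat{\Gamma_0}$, formed using conjugation by $t$, $\tau$, and $\sigma$. Let $\Psi=\widehat\Phi$, with $\Phi$ from Lemma \ref{lem:orbits}. Since $\Gamma_0$ contains $L$, is finitely presented, and has solvable word problem, the same is true of $\Gamma$. By Lemmas \ref{lem:orbits} and \ref{lem:hat}, the set $Q\cup\Psi$ generates a cone of $\Gamma$ for every admissible $Q$.
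\end{proof}

\end{document}
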